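\documentclass[11pt]{article}

\usepackage{latexsym,amssymb,amsmath,theorem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{rema}[thm]{Remark}

\def\qed{\hfill{$\blacksquare$}\medskip}
\def\bp{\noindent{\it Proof.}\ }
\def\2#1{{\cal #1}}
\def\7#1{{\mathbb #1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Newt}{\mathrm{Newt}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Duistermaat--van der Kallen theorem for compact Lie groups, and what remains true of the Mathieu conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
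\maketitle

\begin{abstract}
We extend the theorem of Duistermaat and van der Kallen on constant terms of powers of Laurent polynomials to
all compact connected Lie groups $K$. To a finite type function $f$ we attach a Newton polytope and a number
$\theta(f)$, the log canonical threshold of its initial forms. If the polytope dilated by $\theta(f)$ contains
the sum $2\rho$ of the positive roots, then $\limsup|\int_Kf^n|^{1/n}>0$. For a torus this is the classical
theorem. For no semisimple group can $2\rho$ be replaced by a smaller multiple of $\rho$.

The Mathieu conjecture is known to fail on every non-Abelian group. We prove that it nevertheless holds for
all matrix coefficients of irreducible representations of $SU(2)$, hence for all spherical harmonics on $S^2$,
and on every group for nondegenerate functions and for class functions. For arbitrary $f$ we give a valuative
condition equivalent to the conclusion of the conjecture.
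\end{abstract}

\section{Introduction}

Let $K$ be a compact connected Lie group and $f$ a complex valued function of finite type on $K$. Mathieu
\cite{mathieu} conjectured that if the moments $\int_Kf^n$ vanish for all $n\ge1$, then for each finite type
function $g$ the integrals $\int_Kf^ng$ vanish for large $n$. For a torus, $f$ is a Laurent polynomial, and
Duistermaat and van der Kallen \cite{dvdk} settled the matter by showing that
\begin{equation}\label{eq-growth}
\limsup_{n\to\infty}\Big|\int_Kf^n\Big|^{1/n}>0
\end{equation}
as soon as the Newton polytope of $f$ contains $0$.

M\"uger and Tuset \cite{mt} looked for the non-Abelian form of this theorem. They reduced the Mathieu
conjecture to convex hull conjectures on products of cubes and tori, and expected that these would be proved
by establishing the analogue of (\ref{eq-growth}). The situation changed in 2026. Alp\"oge \cite{alpoge}
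announced a counterexample to the Jacobian conjecture, which is a consequence of Mathieu's, and Long
\cite{long1,long2} disproved the conjectures of \cite{mt} as well as the Mathieu conjecture for each
non-Abelian $K$. The positive results we know of for non-Abelian groups concern rather special functions:
combinations of one or two, and in some cases three, of the standard matrix elements of $SU(2)$
\cite{dings}, functions on $SU(2)$ that are bi-invariant under a maximal torus \cite{fpyz,dings}, and positive
definite functions \cite{franks}. So the question behind \cite{mt} is still there: which condition on a
function on a non-Abelian group forces (\ref{eq-growth})?

The purpose of this paper is to give such a condition for every $K$. Let $\Newt(f)$ be the convex hull of the
weights of the irreducible representations occurring in $f$. Along each one-parameter subgroup of the
complexification of $K$, the function $f$ has an initial form. Let $\theta(f)>0$ be the smallest log canonical
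threshold of these forms; it is at least $1/m$ if none of them vanishes anywhere to order greater than $m$.
Our main result, Theorem \ref{thm-main}, says that
\[ 2\rho\in\theta(f)\,\Newt(f)\quad\Longrightarrow\quad\limsup_{n\to\infty}\Big|\int_Kf^n\Big|^{1/n}>0, \]
where $2\rho$ is the sum of the positive roots. On a torus $\rho=0$, the threshold drops out, and we recover
the theorem of Duistermaat and van der Kallen with a new and short proof. On a semisimple group, $2\rho$ cannot
be replaced by a smaller multiple of $\rho$. When the top weight of $f$ is a multiple of $\rho$, the condition
involves only the top Fourier coefficient of $f$, see Theorem \ref{thm-symbol}.

For binary forms the condition turns into Hilbert's criterion for semistability. This lets us determine exactly
which matrix coefficients $k\mapsto\la w,kv\ra$ of an irreducible representation of $SU(2)$ have vanishing
moments, and prove the Mathieu conjecture for all of them (Theorem \ref{thm-su2}). We also prove the conjecture
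on every group for nondegenerate functions and for class functions (Theorem \ref{thm-classes}), and we
characterize the functions that satisfy its conclusion (Theorem \ref{thm-exact}). An example on $SU(2)$ shows
that, in general, log canonicity cannot be weakened to semistability in the sense of invariant theory. Our
condition for (\ref{eq-growth}) is sufficient but not necessary, and we do not classify all functions with
vanishing moments.

Let us indicate the method. The Haar integral is the integral of an algebraic volume form $\omega$ over a cycle
in the complexified group. We show that, on any smooth variety, the moments of a function $f$ satisfy a
recurrence that can be solved backwards, except at a few places determined by the divisors at infinity along
which $f$ vanishes and $\omega$ has a pole. The poles of the Haar form are governed by $2\rho$, and our
hypothesis excludes all such divisors. The idea of resolving singularities and examining the fibre $f=0$ comes
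from \cite{dvdk}. In place of the analytic estimates made there we use logarithmic de Rham complexes as in
\cite{steenbrink,ev}, and the polynomial $b(s)$ below is of the kind known from the work of Kashiwara and
Lichtin \cite{kashiwara,lichtin} on Bernstein--Sato polynomials.

Sections \ref{s-lie} and \ref{s-bir} contain the background from Lie theory and birational geometry. In Section
\ref{s-mom} we prove the general theorem on moments, which makes no reference to groups. It is applied to
finite type functions in Section \ref{s-finite}, and to the Mathieu conjecture in Section \ref{s-mathieu}.


\section{Some Lie theory}\label{s-lie}

Let $G$ be the complexification of $K$, a connected reductive algebraic group. The algebra $\7C[K]$ of finite
type functions is the algebra of regular functions on $G$. There is a bi-invariant algebraic volume form
$\omega$ on $G$ such that the normalized Haar integral of $f$ is the integral of $f\omega$ over the oriented
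cycle $K$. By analytic continuation, this integral is invariant under left and right translation of $f$ by
elements of $G$.

We call $f$ \emph{unstable} if there are algebraic homomorphisms $\tau,\tau'\colon\7C^*\to G$ such that
$f(\tau(t)x\tau'(t))$ involves only positive powers of $t$.

\begin{lem}\label{lem-unstable}
If $f$ is unstable, then $\int_Kf^n=0$ for all $n\ge1$, and for each $g\in\7C[K]$ we have $\int_Kf^ng=0$ for
large $n$.
\end{lem}

\bp The integral $\int_K(f^ng)(\tau(t)k\tau'(t))\,dk$ does not depend on $t$. It involves only positive powers
of $t$ when $n$ is large, and for all $n\ge1$ when $g=1$. \qed

Fix a maximal torus $T\subset K$ with complexification $T_\7C$ and Weyl group $W$. Fix also positive roots, with
sum $2\rho$, and the corresponding unipotent subgroups $N,N^-$ of $G$. We write $a^\chi$ for the value of a
character $\chi$ at $a\in T_\7C$, so that $\mu(t)^\chi=t^{\la\chi,\mu\ra}$ for a cocharacter $\mu$. On the big
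cell $N^-T_\7CN$ we have the standard formula
\begin{equation}\label{eq-haar}
\omega=a^{2\rho}\,dn^-\wedge da\wedge dn,
\end{equation}
with suitably normalized invariant volume forms on the three factors.

For $0\ne f\in\7C[K]$ expand
\[ f(xay)=\sum_\chi c_\chi(x,y)\,a^\chi\qquad(x,y\in G,\ a\in T_\7C). \]
The \emph{spectrum} of $f$ is $\Sp(f)=\{\chi\,|\,c_\chi\neq0\}$. It is the set of weights of the irreducible
representations occurring in $f$, and its convex hull is the \emph{Newton polytope} $\Newt(f)$. Put
$h(\mu)=\max\{\la\chi,\mu\ra\,|\,\chi\in\Sp(f)\}$. The \emph{initial form} of $f$ along $\mu$ is the regular
function on $G\times G$ given by
\begin{equation}\label{eq-initial}
f_\mu(x,y)=\lim_{t\to\infty}t^{-h(\mu)}f(x\mu(t)y)=\sum_{\la\chi,\mu\ra=h(\mu)}c_\chi(x,y).
\end{equation}
It is nonzero, because $c_\chi(xa,y)=a^\chi c_\chi(x,y)$ makes the nonzero $c_\chi$ linearly independent. It
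depends only on the face of $\Newt(f)$ singled out by $\mu$, and $(f^k)_\mu=(f_\mu)^k$. Moving $\mu$ by an
element of $W$ changes $f_\mu$ by a translation of its arguments, so it suffices to consider dominant $\mu$.
On a torus, $f_\mu(x,y)$ is the usual face polynomial of $f$ evaluated at $xy$.

We need the toroidal compactifications of $G$, for which we refer to \cite[Sections 6.1 and 6.2]{bk}.

\begin{thm}\label{thm-toroidal}
Subdivide the dominant chamber into a fan of smooth rational cones, and let $\mu_i$ be the primitive generators
of the rays. There is a smooth complete $G\times G$-variety $\Gb$ containing $G$ as an open orbit, with the
following properties.
\begin{itemize}
\item The boundary $D=\Gb\setminus G$ is a simple normal crossing divisor with one component $D_i$ for each
$\mu_i$. Its strata are the $G\times G$-orbits of the points $z_\mu=\lim_{t\to\infty}\mu(t)$ with $\mu\ne0$
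dominant, and the orbit of $z_{\mu_i}$ is dense in $D_i$.
\item For a maximal cone $\sigma$, let $T_\sigma$ be the affine toric variety whose coordinate ring is spanned by
the characters that are $\le0$ on $\sigma$. Multiplication extends to an open embedding
$N^-\times T_\sigma\times N\to\Gb$. For $\mu_i\in\sigma$, the function $a^\chi$ on this chart has order
$-\la\chi,\mu_i\ra$ along $D_i$.
\end{itemize}
If $G$ is semisimple with trivial center, no subdivision is needed and $\Gb$ is the wonderful compactification
of \cite{dp}. Then all intersections of the $D_i$ are nonempty and irreducible, the smallest one is the orbit
of $z_\mu$ for regular $\mu$, and $\sum_i\la2\rho,\mu_i\ra D_i$ is ample.
\end{thm}

From (\ref{eq-haar}) we read off that
\begin{equation}\label{eq-divomega}
\dv(\omega)=-D-D_{2\rho},\qquad\text{where }\ D_{2\rho}=\sum_i\la2\rho,\mu_i\ra D_i .
\end{equation}


\section{Some birational geometry}\label{s-bir}

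Let $Y$ be a smooth complex variety and $\Delta$ an effective $\7Q$-divisor on it. Given a birational morphism
$\pi\colon Y'\to Y$ with $Y'$ smooth and a prime divisor $E\subset Y'$, the \emph{log discrepancy} of $E$ is
$1+\ord_E(K_{Y'}-\pi^*(K_Y+\Delta))$. The pair $(Y,\Delta)$ is \emph{log canonical} (lc) if all log
discrepancies are $\ge0$, and \emph{klt} if they are all $>0$. The points near which the pair is not klt form
its \emph{non-klt locus}.

The \emph{log canonical threshold} $\lct(\varphi)$ of a nonzero regular function $\varphi$ is the supremum of
the $c$ for which $(Y,c\,\dv\varphi)$ is lc. It is a positive rational number, or $\infty$ if $\varphi$ has no
zeros. It is unchanged by pulling back along a smooth surjection, and it is at least $1/m$ if $\varphi$
vanishes to order at most $m$ at each point. If $\dv\varphi$ has simple normal crossing support, then
$\lct(\varphi)$ is the inverse of its largest coefficient. Finally,
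$\lct(\varphi_1(x)\varphi_2(y))=\min(\lct\varphi_1,\lct\varphi_2)$ on a product. See \cite[Chapter 9]{laz}
and \cite{km} for these notions.

\begin{thm}\label{thm-adj}
Let $S\subset Y$ be a smooth prime divisor that is not a component of $\Delta$.
\begin{itemize}
\item[(a)] The pair $(Y,S+\Delta)$ is lc near $S$ if and only if $(S,\Delta|_S)$ is lc.
\item[(b)] If $(S,\Delta|_S)$ is klt, then near $S$ the non-klt locus of $(Y,S+\Delta)$ equals $S$.
\item[(c)] If $Y$ is projective and $-(K_Y+S+\Delta)$ is ample, then the non-klt locus of $(Y,S+\Delta)$ is
connected.
\end{itemize}
\end{thm}

Part (a) is inversion of adjunction \cite{kawakita}, and (b) is contained in \cite[Theorem 5.50]{km}. Part (c)
is the Koll\'ar--Shokurov connectedness theorem, here a consequence of Nadel vanishing
\cite[Theorem 9.4.8]{laz}. Applying (a) repeatedly near each point of a stratum, we get:

\begin{cor}\label{cor-strata}
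Let $D\subset Y$ be a simple normal crossing divisor, and suppose that the support of $\Delta$ contains no
stratum of $D$. Then $(Y,D+\Delta)$ is lc near $D$ if and only if $(O,\Delta|_O)$ is lc for all strata $O$ of $D$.
\end{cor}

Under a positivity assumption, the smallest stratum suffices.

\begin{lem}\label{lem-spread}
Let $Y$ be smooth and projective, and let $D=D_1+\dots+D_r$ be a simple normal crossing divisor such that all
intersections of the $D_i$ are nonempty and irreducible. Let $Z$ be an effective divisor not containing
$O=\bigcap D_i$, and let $c>0$ be rational. Suppose that $-(K_Y+D+c'Z)$ is ample for $0\le c'<c$ and that
$(O,cZ|_O)$ is lc. Then $(Y,D+cZ)$ is lc.
\end{lem}

\bp We use induction on $r$, the case $r=0$ being trivial. Write $D=D_1+D'$. By adjunction the hypotheses pass
to $D_1$, so $(D_1,(D'+cZ)|_{D_1})$ is lc. Fix $c'<c$ and set $\Delta=(1-\varepsilon)D'+c'Z$. For small
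$\varepsilon>0$ the divisor $-(K_Y+D_1+\Delta)$ is ample and $\Delta\le(1-\varepsilon)(D'+cZ)$. Since $D_1$ is
smooth, the latter inequality shows that $(D_1,\Delta|_{D_1})$ is klt. By (b) and (c) above, the non-klt locus
of $(Y,D_1+\Delta)$ is exactly $D_1$, and by (a) the pair is lc there. So it is lc everywhere. Now let
$\varepsilon\to0$ and then $c'\to c$. \qed


\section{Moments on smooth varieties}\label{s-mom}

In this section $X$ is any smooth irreducible complex variety of dimension $d$, equipped with a nonzero regular
function $f$, a nonzero regular $d$-form $\omega$ and a class $\gamma\in H_d(X,\7C)$. We study the numbers
\[ m_n=\int_\gamma f^n\omega\qquad(n\ge0). \]

A \emph{resolution} of $(X,f)$ consists of a smooth complete variety $Y$, an open set $X'\subset Y$ with a proper
birational morphism $X'\to X$, and a simple normal crossing divisor $S\subset Y$ containing $Y\setminus X'$ and
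all zeros and poles of $f$. Resolutions exist by the theorems of Nagata and Hironaka. We fix one, and for a
component $E$ of $S$ we put
\[ N_E=\ord_E f,\qquad a_E=1+\ord_E\omega. \]
We call $E$ \emph{vertical} if $N_E>0$. If $E$ meets $X'$, then $N_E\ge0$ and $a_E\ge1$. By Poincar\'e duality
the map $H_d(X',\7C)\to H_d(X,\7C)$ is onto, so we may lift $\gamma$ and assume that $X=X'$.

Consider the sheaves of rational functions
\[ \2L=\2O_Y\Big(-\sum_Ea_EE\Big),\qquad\2M=\sum_{k\ge0}f^k\2L . \]
Both are preserved by vector fields tangent to $S$, and $df/f$ is a global section of $\Omega^1_Y(\log S)$. So,
with an indeterminate $s$, we get a complex of sheaves
\[ \2C^p=\Omega^p_Y(\log S)\otimes\2M[s],\qquad\nabla=d+s\,\frac{df}{f}\wedge{} . \]
Two operators commute with $\nabla$, namely multiplication by $s$ and
\[ t\colon\ \eta(s)\mapsto f\,\eta(s+1). \]
They satisfy $t\,p(s)=p(s+1)\,t$ for every polynomial $p$, and they act on the hypercohomology
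\[ H=\7H^d(Y,\2C^\bullet). \]
By the choice of $\2L$, the form $\omega$ is a global section of $\2C^d$. It thus defines a class $[\omega]\in H$.

Over $X$ the sections of $\2C^p$ are regular forms depending polynomially on $s$, because $a_E\ge1$ and
$N_E\ge0$ for the components meeting $X$. Restricting to $X$ and setting $s=0$ therefore maps $H$ to the de Rham
cohomology $H^d_{dR}(X)$. Integrating over $\gamma$ then gives a linear functional $I\colon H\to\7C$ with
\begin{equation}\label{eq-I}
I\big(t^kp(s)[\omega]\big)=p(k)\,m_k\qquad(k\ge0,\ p\in\7C[s]).
\end{equation}

Let $A$ be the ring of rational functions in $t$ without a pole at $0$. For a $\7C[t]$-module $M$ we write
$M_A=A\otimes_{\7C[t]}M$.

\begin{lem}\label{lem-fg}
The $A$-module $H_A$ is finitely generated.
\end{lem}

\bp Let $F_j\2C^p$ consist of the sections of degree at most $j+p$ in $s$. This is an exhaustive increasing
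filtration by subcomplexes that are stable under $t$. For $j\ge0$ the quotient $F_j/F_{j-1}$ is the Koszul
complex
\[ \big(\Omega^\bullet_Y(\log S)\otimes\2M,\ \tfrac{df}{f}\wedge{}\big), \]
on which $t$ acts as multiplication by $f$. If $\xi$ is a local vector field tangent to $S$, contraction with
$\xi$ shows that $\xi(f)/f$ annihilates the cohomology sheaves of this complex. Let $\2I$ be the ideal sheaf
generated by all these functions, and let $C$ be its zero set.

The set $C$ avoids the zeros and poles of $f$. Indeed, if $E=\{x=0\}$ has $N_E\ne0$, then $x\partial_x(f)/f$
equals $N_E$ along $E$. At a point of $C$, the restriction of $f$ to the stratum of $(Y,S)$ through that point
has vanishing differential. Hence $f$ takes only finitely many values on $C$, all of them in $\7C^*$. By the
Nullstellensatz there is a polynomial $q$ with $q(0)\ne0$ and $q(f)\in\2I$ near $C$. Thus $q(t)$ annihilates the
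cohomology sheaves of $F_j/F_{j-1}$ for all $j\ge0$, and $(\2C^\bullet/F_{-1})_A$ is acyclic. Hypercohomology on
$Y$ commutes with localization, so $H_A=\7H^d(Y,F_{-1})_A$.

The sheaf $\2M$ is a quotient of $\2L[t]$, so each term of $F_{-1}$ is a coherent $\2O_Y[t]$-module. As $Y$ is
complete, its cohomology groups are finitely generated over $\7C[t]$. The same is then true of
$\7H^d(Y,F_{-1})$. \qed

\begin{lem}\label{lem-b}
We have $b(s)H\subset tH$, where
\[ b(s)=\prod_{E\ \mathrm{vertical}}\ \prod_{j=0}^{N_E-1}(N_Es+a_E+j). \]
\end{lem}

\bp The operator $t$ is injective on $\2C^\bullet$, with cokernel
$\2Q^\bullet=\Omega^\bullet_Y(\log S)\otimes(\2M/f\2M)[s]$. Hence $tH$ is the kernel of the $\7C[s]$-linear map
$H\to\7H^d(Y,\2Q^\bullet)$, and it suffices to show that $b(s)$ annihilates the target.

Let $V=\sum N_EE$, summed over the vertical components. We have $\2L(-V)\subset f\2L$, while every section of
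$f\2M$ has order at least $a_E+N_E$ along each vertical $E$. So $\2L\cap f\2M=\2L(-V)$, and since
$\2M=\2L+f\2M$ we obtain $\2M/f\2M=\2L/\2L(-V)$. Going from $0$ to $V$ by adding one prime divisor at a time, we
filter $\2Q^\bullet$ by subcomplexes with successive quotients
\[ \Omega^\bullet_Y(\log S)\otimes\big(\2L'/\2L'(-E)\big)[s]. \]
Here $E$ is vertical, and $\2L'$ is an invertible sheaf whose generators have order $a_E+j$ along $E$. Each pair
$(E,j)$ with $0\le j<N_E$ occurs once.

Take local coordinates adapted to $S$ with $E=\{x=0\}$, and put $\xi=x\partial_x$. Another choice of coordinates
changes $\xi$ by $x$ times a vector field tangent to $S$. So the contraction $\iota_\xi$ is globally defined on
the above quotient. By Cartan's formula,
\[ \nabla\iota_\xi+\iota_\xi\nabla=\mathrm{Lie}_\xi+s\,\xi(f)/f, \]
and on the quotient the right hand side is multiplication by $a_E+j+sN_E$. This factor thus annihilates the
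hypercohomology of the quotient, and the product of all the factors annihilates that of $\2Q^\bullet$. \qed

We can now prove the result on which everything else rests.

\begin{thm}\label{thm-moments}
Let $n\ge0$ be an integer such that $a_E+nN_E>0$ for all vertical components $E$ of some resolution of $(X,f)$.
If $m_n\ne0$, then $\limsup_{k\to\infty}|m_k|^{1/k}>0$.
\end{thm}

\bp Replacing $\omega$ by $f^n\omega$, we may assume that $n=0$. Then all roots of $b$ are negative. Let
$M\subset H$ be the span of the classes $t^ks^i[\omega]$ with $i,k\ge0$. By Lemma \ref{lem-fg} and the
Artin--Rees lemma, there is an $e\ge1$ with
\[ t^eH_A\cap M_A\subset tM_A . \]
Lemma \ref{lem-b} gives $b(s+i)t^iH=t^ib(s)H\subset t^{i+1}H$. Hence $B(s)=b(s)b(s+1)\cdots b(s+e-1)$ maps $H$
into $t^eH$, and $B(0)\ne0$. Since $B(s)[\omega]$ lies in $t^eH\cap M$, there is a polynomial $q$ with
$q(0)\ne0$ and
\[ q(t)B(s)[\omega]\in tM. \]
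Applying $I$ and using (\ref{eq-I}), we find that $q(0)B(0)m_0$ is a linear combination of the $m_k$ with
$k\ge1$. So $m_0\neq0$ implies $m_k\neq0$ for some $k\ge1$. The form $f^k\omega$ again satisfies the hypothesis,
so we can repeat the argument. Therefore infinitely many $m_k$ are nonzero.

The $A$-module $M_A$ is finitely generated. For some $r$ we thus have a relation
\[ u(t)s^r[\omega]=\sum_{i<r}p_i(t)s^i[\omega] \]
with polynomials $u=\sum_ju_jt^j$ and $p_i=\sum_jp_{ij}t^j$, where $u_0\ne0$. Applying $I\circ t^k$ gives
\[ \sum_j\Big(u_j(k+j)^r-\sum_{i<r}p_{ij}(k+j)^i\Big)m_{k+j}=0\qquad(k\ge0). \]
Divide by $k^r$. As $k\to\infty$, the coefficient of $m_k$ tends to $u_0$, and the finitely many other
coefficients stay bounded. So there is a constant $C\ge1$ such that for each large $k$ some $k'>k$ satisfies
$|m_{k'}|\ge|m_k|/C$. Starting from a large $k$ with $m_k\ne0$ and iterating, we get
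$\limsup|m_k|^{1/k}\ge1/C$. \qed

\begin{rema}\label{rem-dichotomy}
1. The inequalities $a_E+nN_E>0$ hold for all large $n$. So without any hypothesis, either $m_n=0$ for all large
$n$, or $\limsup|m_n|^{1/n}>0$.

2. Nothing is required of the components with $N_E\le0$. Along these, $\omega$ may have poles of any order.
\end{rema}


\section{Specialization to finite type functions}\label{s-finite}

We return to the group, taking $X=G$, $\gamma=[K]$ and the Haar form $\omega$, so that $m_0=1$. For
$0\ne f\in\7C[K]$ we define the \emph{threshold}
\[ \theta(f)=\min_{\mu\ne0}\ \lct(f_\mu)\in(0,\infty], \]
where $\mu$ runs through the nonzero cocharacters of $T_\7C$. Only finitely many initial forms occur.

Choose the fan in Theorem \ref{thm-toroidal} so fine that $h$ is linear on each cone, and put
\[ D_f=\sum_ih(\mu_i)D_i,\qquad Z=\dv(f)+D_f . \]

\begin{lem}\label{lem-Z}
The divisor $Z$ is effective and contains no stratum of $D$. For dominant $\mu\ne0$, its pullback under the
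orbit map $(x,y)\mapsto xz_\mu y$ is $\dv(f_\mu)$. For rational $c>0$, the pair $(\Gb,D+cZ)$ is lc near $D$ if
and only if $c\le\theta(f)$.
\end{lem}

\bp Consider the morphism
\[ \Phi\colon G\times G\times(\7P^1\setminus\{0\})\to\Gb,\qquad(x,y,t)\mapsto x\mu(t)y. \]
Let $\sigma$ be a maximal cone containing $\mu$, and let $\lambda\in\Sp(f)$ agree with $h$ on $\sigma$. On the
chart of $\sigma$, the divisor $D_f$ has the equation $a^{-\lambda}$. Since $D_f$ is $G\times G$-invariant, it
follows that $\Phi^*D_f$ is $h(\mu)$ times the divisor $t=\infty$. Hence $\Phi^*Z$ is the divisor of
$t^{-h(\mu)}f(x\mu(t)y)$. By (\ref{eq-initial}), this function is regular and restricts to $f_\mu\ne0$ at
$t=\infty$.

Taking $\mu=\mu_i$, we see that $D_i$ has coefficient zero in $Z$, so $Z$ is effective. Taking all $\mu$, we see
that $Z$ contains no stratum and has the stated pullbacks. The orbit maps are smooth surjections onto the
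strata, so the last claim follows from Corollary \ref{cor-strata}. \qed

Here is our main result.

\begin{thm}\label{thm-main}
Let $K$ be a compact connected Lie group and $0\ne f\in\7C[K]$. If $2\rho\in c\,\Newt(f)$ for some rational
number $c$ with $0<c\le\theta(f)$, then
\[ \limsup_{n\to\infty}\Big|\int_Kf^n\Big|^{1/n}>0. \]
In particular, this holds if no $f_\mu$ with $\mu\ne0$ vanishes anywhere to order greater than $m\ge1$, and
$2m\rho\in\Newt(f)$.
\end{thm}

\bp The hypothesis gives $\la2\rho,\mu_i\ra\le c\,h(\mu_i)$ for all $i$, that is, $cD_f-D_{2\rho}\ge0$. Take a
resolution $Y$ of $(G,f)$ that dominates $\Gb$, and let $E$ be a vertical component. If the image of $E$ meets
$G$, then $a_E\ge1$. Otherwise the image lies in $D$, where $(\Gb,D+cZ)$ is lc by Lemma \ref{lem-Z}. Represent
the canonical divisors of $Y$ and $\Gb$ by $\omega$. By (\ref{eq-divomega}), the log discrepancy of $E$ is
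\[ a_E+\ord_ED_{2\rho}-c\,\ord_EZ, \]
where the orders are those of the pullbacks to $Y$. This number is nonnegative, so
\begin{equation}\label{eq-key}
a_E\ \ge\ c\,N_E+\ord_E(cD_f-D_{2\rho})\ \ge\ c\,N_E\ >\ 0 .
\end{equation}
Now apply Theorem \ref{thm-moments} with $n=0$. For the last statement take $c=1/m$. \qed

\begin{rema}
1. For a torus, $\rho=0$ and any small $c$ will do. So we have proved that $0\in\Newt(f)$ implies
(\ref{eq-growth}), the theorem of Duistermaat and van der Kallen.

2. The inequality $a_E>0$ says that $|\omega|^2$, the Haar measure of $G$, is integrable near a general point
of $E$. Hence Theorem \ref{thm-moments} also gives (\ref{eq-growth}) whenever the set
$\{x\in G\,|\,|f(x)|<\varepsilon\}$ has finite Haar measure in $G$ for some $\varepsilon>0$.

3. The proof applies as well to the sphere $S^d$, $d\ge2$. Its complexification is compactified by a smooth
quadric $D$ at infinity, along which the volume form has a pole of order $d$. Suppose that the leading form of
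a polynomial $f$ of degree $m\ge1$ cuts out a divisor $Z_0$ on $D$ such that $(D,\frac{d-1}{m}Z_0)$ is lc. Then
Theorem \ref{thm-adj}(a) and the computation (\ref{eq-key}) give $\limsup|\int_{S^d}f^n|^{1/n}>0$, whatever the
terms of lower degree are.
\end{rema}

If the top weight of $f$ is a multiple of $\rho$, a single initial form decides whether the theorem applies.

\begin{thm}\label{thm-symbol}
Let $K$ be semisimple and $m\ge1$. Suppose that $m\rho\in\Sp(f)$, and that $m\rho-\chi$ is a sum of positive
roots for every other $\chi\in\Sp(f)$. Then
\[ \theta(f)\ge\min\big(2/m,\ \lct(c_{m\rho})\big). \]
In particular, (\ref{eq-growth}) holds if $\lct(c_{m\rho})\ge2/m$.
\end{thm}

\bp All elements of $\Sp(f)$ agree on the center of $G$, so some power $f^k$ descends to the adjoint group.
Passing to $f^k$ multiplies $m$ by $k$ and divides all thresholds by $k$. We may therefore assume that $G$ has
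trivial center. On the dominant chamber we have $h(\mu)=\la m\rho,\mu\ra$, so we can use the wonderful
compactification, and $D_f=\frac m2D_{2\rho}$. By (\ref{eq-divomega}),
\[ -(K_{\Gb}+D+c'Z)\ \sim_{\7Q}\ (1-c'm/2)\,D_{2\rho}, \]
which is ample for $c'<2/m$. Let $c=\min(2/m,\lct(c_{m\rho}))$. For regular dominant $\mu$ we have
$f_\mu=c_{m\rho}$, so by Lemma \ref{lem-Z} the pair $(O,cZ|_O)$ is lc on the closed orbit $O$. By Lemma
\ref{lem-spread}, $(\Gb,D+cZ)$ is lc, and thus $\theta(f)\ge c$. The last claim follows from Theorem
\ref{thm-main} with $c=2/m$. \qed

For example, let $f(k)=\la w,kv\ra$ be a nonzero matrix coefficient of the irreducible representation with
highest weight $m\rho$. If $v_+$ is a highest weight vector and $v_+^*$ the dual weight vector, then
\begin{equation}\label{eq-rankone}
c_{m\rho}(x,y)=\la w,xv_+\ra\,\la v_+^*,yv\ra .
\end{equation}
The two factors are the sections of line bundles on flag manifolds that correspond to $w$ and $v$ under the
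Borel--Weil theorem. So (\ref{eq-growth}) holds if both sections have threshold at least $2/m$, for instance if
neither vanishes anywhere to order greater than $m/2$.

The constant $2$ in both theorems is best possible.

\begin{prop}
Let $K$ be a nontrivial semisimple group and $\varepsilon>0$. There is an $f\in\7C[K]$ with
$(2-\varepsilon)\rho\in\theta(f)\,\Newt(f)$ for $\varepsilon\le2$, all of whose moments vanish.
\end{prop}

\bp Let $v_+$ and $v_-$ be highest and lowest weight vectors in the irreducible representation of the simply
connected cover with highest weight $\rho$. Put $\Delta_\pm(x)=\la v_\pm^*,xv_\pm\ra$ and
\[ f=\Delta_+^{k+1}\Delta_-^k,\qquad m=2k+1. \]
Then $f(ax)=a^\rho f(x)$, so $f$ is unstable and its moments vanish. It satisfies the hypotheses of Theorem
\ref{thm-symbol}, and by (\ref{eq-rankone}) we have $c_{m\rho}(x,y)=\varphi_1(x)\varphi_2(y)$. Each $\varphi_i$
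defines on a flag manifold the divisor $(k+1)\partial+k\partial'$, where $\partial$ and $\partial'$ are the sums
of the Schubert divisors for two opposite Borel subgroups. The flag manifold with the divisor
$\partial+\partial'$ is lc, see \cite{ks}. Hence $\lct(c_{m\rho})=1/(k+1)=2/(m+1)$, and
$\theta(f)=2/(m+1)$ by Theorem \ref{thm-symbol}. So $\theta(f)\Newt(f)$ contains the segment from $0$ to
$\frac{2m}{m+1}\rho$. Take $k$ large. Finally, $f^2$ descends to $K$, and squaring does not change
$\theta(f)\Newt(f)$. \qed


\section{Consequences for the Mathieu conjecture}\label{s-mathieu}

By Lemma \ref{lem-unstable}, the Mathieu conjecture holds for each function that is unstable or satisfies
(\ref{eq-growth}). We prove this alternative for three classes of functions.

Let $V_l$ be the irreducible representation of $SU(2)$ of dimension $l+1$. We identify both $V_l$ and its dual
with the binary forms of degree $l$. A form is a \emph{nullform} if it has a zero on $\7P^1$ of multiplicity
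greater than $l/2$.

\begin{thm}\label{thm-su2}
Let $l\ge1$, and let $f(k)=\la w,kv\ra$ with nonzero $v\in V_l$ and $w\in V_l^*$.
\begin{itemize}
\item[(a)] If $v$ or $w$ is a nullform, then $f$ is unstable.
\item[(b)] Otherwise (\ref{eq-growth}) holds for $f$, and also for $f+f'$, where $f'$ is any linear combination
of matrix coefficients of $V_0,\dots,V_{l-1}$.
\end{itemize}
Thus all moments of $f$ vanish if and only if $v$ or $w$ is a nullform, and the Mathieu conjecture holds for
every matrix coefficient of an irreducible representation of $SU(2)$.
\end{thm}

\bp (a) In suitable coordinates a nullform is a combination of monomials $x^iy^{l-i}$ with $i>l/2$. These have
positive weight for a one-parameter subgroup of $SL(2,\7C)$.

(b) The Newton polytope of $f+f'$ is the segment $[-l\rho,l\rho]$. Up to translation, its only initial form is
the function $c_{l\rho}$ of (\ref{eq-rankone}). This is the product of the form $w$, evaluated at the first
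column of $x$, and the form $v$, evaluated at the first row of $y$. Its divisor is the pullback of a union of
lines of the two rulings of $\7P^1\times\7P^1$, all with multiplicity at most $l/2$. So $\theta(f+f')\ge2/l$,
and Theorem \ref{thm-main} applies with $c=2/l$. \qed

\begin{cor}
The Mathieu conjecture holds for all complex spherical harmonics on $S^2$. Up to rotation, only finitely many
real spherical harmonics of a given degree have a given distribution of values.
\end{cor}

\bp The harmonics of degree $j\geq 1$ are the functions $\la w,kv\ra$, where $v=x^jy^j\in V_{2j}$. This $v$ is
not a nullform. So the moments are invariants of $w$ whose common zeros are the nullforms and $0$. By a theorem
of Hilbert, the ring of all invariants is then a finite module over the subalgebra generated by the moments.
Hence the moments determine the values of all invariants up to finitely many possibilities, and the invariants
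separate the $SO(3)$-orbits of real harmonics. \qed

Log canonicity is known to imply semistability in the sense of invariant theory, see for instance
\cite{hacking} for plane curves. For binary forms the two notions agree, which explains why Theorem
\ref{thm-su2} is exact. In general it is log canonicity that matters for moments.

\medskip

\noindent{\bf Example.}
Let $a$ and $d=\bar a$ be the diagonal entries of an element of $SU(2)$, and put
\[ f=(a+d)\big((a+d)a-1\big). \]
The entry $a$ is uniformly distributed on the unit disc. Writing $a=\cos\phi+iu$ with $|u|\le\sin\phi$, we have
$f=2\cos\phi\,(\cos2\phi+2iu\cos\phi)$. Integration over $u$ gives, for $n\ge1$,
\[ \int_{SU(2)}f^n=\frac{2}{\pi(n+1)}\int_0^\pi(2\cos\phi)^{n-1}\sin\phi\,\sin\big((2n+2)\phi\big)\,d\phi=0, \]
since $(2\cos\phi)^{n-1}\sin\phi$ is a sine polynomial of degree $n$. The leading form of $f$ is
$a^3+2a^2d+ad^2$. So the component $f_3$ of $f$ belonging to $V_3$ is a combination of the first three diagonal
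matrix elements, with nonzero coefficients. The Schur orthogonality relations give $\int f_3^2\ne0$, so $f_3$ is
semistable for $SL(2,\7C)\times SL(2,\7C)$. Thus semistability of the top Fourier coefficient does not prevent
all moments from vanishing. In accordance with Theorem \ref{thm-main}, the leading form defines twice a conic
plus two lines on $\7P^1\times\7P^1$, and $\theta(f)=1/2<2/3$.

\medskip

We turn to arbitrary groups. Call $f\ne0$ \emph{nondegenerate} if for each $\mu\ne0$ the differential of $f_\mu$
is nonzero at all zeros of $f_\mu$. In a nonzero finite dimensional subspace of $\7C[K]$ that is invariant under
left and right translations, a general element is nondegenerate. This follows from Bertini's theorem, because
for each $\mu$ the initial forms make up a translation invariant linear system, which has no base points.

\begin{thm}\label{thm-classes}
Let $K$ be a compact connected Lie group, and let $f\ne0$ be nondegenerate or a class function. If
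$0\in\Newt(f)$, then (\ref{eq-growth}) holds, and otherwise $f$ is unstable. In particular, the Mathieu
conjecture holds for $f$.
\end{thm}

\bp If $0\notin\Newt(f)$, then $h(\mu)<0$ for some $\mu$. So $f(x\mu(t^{-1}))$ involves only positive powers of
$t$, and $f$ is unstable. Assume from now on that $0\in\Newt(f)$, so that $h\ge0$.

Let $f$ be nondegenerate. By Lemma \ref{lem-Z}, the divisor $Z$ meets each stratum of $D$ transversally. So
$D+Z$ has simple normal crossings near $D$, and there is a resolution $Y\to\Gb$ of $(G,f)$ that is an isomorphism
over a neighborhood of $D$. No $D_i$ is vertical, since $\ord_{D_i}f=-h(\mu_i)\le0$. All vertical components
therefore meet the preimage of $G$ and have $a_E\ge1$, and Theorem \ref{thm-moments} applies with $n=0$.

Now let $f$ be a class function. We use reduction modulo primes, a device that appears in
\cite{fpyz,wilson} for related moment problems. The restriction $p$ of $f$ to $T$ is a Laurent polynomial. Each
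vertex of $\Newt(f)$ is a weight of exactly one of the irreducible characters occurring in $f$, so $p$ has
Newton polytope $\Newt(f)$. By the torus case of Theorem \ref{thm-main}, the constant term
$\beta=\CT(p^k)$ is nonzero for some $k\ge1$. By Weyl's integration formula,
\[ |W|\int_Kf^n=\CT(p^n\delta),\qquad\delta=\prod_\alpha(1-a^\alpha),\qquad\CT(\delta)=|W|, \]
where $\alpha$ runs through all roots. Let $R\subset\7C$ be the ring generated by the coefficients of $p$ and by
$(|W|\beta)^{-1}$. As $R$ is finitely generated, $R/\ell R\ne0$ for all large primes $\ell$. Modulo $\ell$, all
exponents of $(p^k)^\ell$ are divisible by $\ell$, whereas for large $\ell$ no nonzero exponent of $\delta$ is.
Hence
\[ \CT(p^{k\ell}\delta)\equiv|W|\,\beta^\ell\not\equiv0\pmod{\ell R}. \]
So infinitely many moments are nonzero, and Remark \ref{rem-dichotomy}.1 gives (\ref{eq-growth}). \qed

Finally we characterize, with no assumption on $f$, the functions for which the conclusion of the Mathieu
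conjecture holds. The condition takes the place of the convex hull condition of \cite{dvdk,mt}, with the
finitely many vertical divisors playing the role of a separating hyperplane.

\begin{thm}\label{thm-exact}
Let $0\ne f\in\7C[K]$ and fix a resolution of $(G,f)$. The following are equivalent.
\begin{itemize}
\item[(a)] For each $g\in\7C[K]$ we have $\int_Kf^ng=0$ for large $n$.
\item[(b)] For each $g\in\7C[K]$ we have $|\int_Kf^ng|^{1/n}\to0$.
\item[(c)] We have $\int_Kg=0$ for every $g\in\7C[K]$ such that $g\omega$ has no pole along any vertical component.
\end{itemize}
If they hold, then $\int_Kf^ng=0$ as soon as $nN_E+\ord_Eg+a_E>0$ for all vertical $E$.
\end{thm}

\bp Clearly (a) implies (b). If $g\omega$ has no pole along the vertical components and $\int_Kg\ne0$, then
Theorem \ref{thm-moments}, applied to the form $g\omega$ with $n=0$, contradicts (b). So (b) implies (c). The
inequalities in the last statement hold for large $n$, and they say that $f^ng\omega$ has no pole along any
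vertical component. Thus (c) implies the last statement and (a). \qed

\begin{rema}
1. The hypothesis of Theorem \ref{thm-main} is not necessary for (\ref{eq-growth}). The character of $V_l$ has
threshold $1/l$, and yet it is covered by Theorem \ref{thm-classes}.

2. Two questions are left open. We do not know whether the Mathieu conjecture holds for all \emph{sums} of matrix
coefficients of a single $V_l$, that is, for all Laplace eigenfunctions on $S^3$. The function in the Example
mixes $V_3$ and $V_1$. Nor do we know whether the minimum defining $\theta(f)$ can always be restricted to the
vertices of $\Newt(f)$ in Theorem \ref{thm-main}, as it can for tori and in the situation of Theorem
\ref{thm-symbol}.
\end{rema}

\end{document}
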